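\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{comm}{Comment}[section]

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\N}{\mathbf{N}}
\newcommand{\bbN}{\mathbb{N}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cH}{\mathscr{H}}
\newcommand{\un}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\veps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}

\title{A short proof that local time is a Hausdorff measure\\
on every level set of the Brownian tree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\cT$ be the tree coded by a Brownian excursion, let $\cT(a)$ be its set of
points at height $a$, and let $\ell^a$ be the local time measure on $\cT(a)$.
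Duhalde \cite{Duh} proved that, outside a single null set,
$\ell^a=\frac12\cH_g(\,\cdot\cap\cT(a))$ for every $a>0$, where
$g(r)=r\log\log 1/r$. We give a short proof of this theorem, with its constant.
The upper bound on the Hausdorff measure comes from a one-line recursive
inequality for the mean cost of a covering. Uniformity in $a$ comes from one
exponential Markov inequality, applied to functionals that control a whole window
of levels at once. No density theorem, spinal decomposition or fixed-level result
is used.
\end{abstract}

\section{Introduction.}

The Brownian tree is the real tree coded by a Brownian excursion; when the
excursion has unit length, it is the Continuum Random Tree of Aldous \cite{Ald}.
Each of its level sets carries a measure inherited from the local time of the
excursion, and one may ask whether this measure can be read from the metric
alone. Duquesne and Le Gall \cite{DLG06} showed that at a fixed level it is
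almost everywhere a constant multiple of the Hausdorff measure with gauge
$r\log\log 1/r$. Duhalde \cite{Duh} computed the constant and showed that the
null set can be chosen independently of the level. The method of \cite{Duh} goes
back to the work of Perkins \cite{Per88,Per89} on the support of super-Brownian
motion; see also \cite{Per81} for the level sets of linear Brownian motion. The
purpose of this paper is to give a simpler proof of Duhalde's theorem.

\medskip

We first fix the notation. An \emph{excursion} is a continuous function
$e:[0,\infty)\to[0,\infty)$ whose positivity set is an interval $(0,\zeta)$ with
$0<\zeta<\infty$. Its height is $h(e)=\max e$. The formula
\[
d(s,t)=e(s)+e(t)-2\min_{[s\wedge t,\,s\vee t]}e
\]
defines a pseudo-distance on $[0,\zeta]$, and identifying the points at distance
zero produces a compact real tree $(\cT_e,d)$ (see \cite{DLG05}). We write $p$ for
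the quotient map. For $a>0$, the level set
$\cT_e(a)=p(\{t:e(t)=a\})$ consists of the points at distance $a$ from the root
$p(0)$.

Let $\N$ be the It\^o measure of the positive excursions of $\sqrt2\,B$, where $B$
is a standard Brownian motion. As in \cite{Duh}, it is normalised by
\begin{equation}\label{height}
\N(h>a)=1/a,\qquad a>0 .
\end{equation}
The \emph{Brownian tree} is $\cT=\cT_e$ under $\N(\dd e)$. For $\N$-a.e.\ $e$ there
are jointly continuous local times $(L^a_t)_{a,t\geq0}$, which satisfy
\begin{equation}\label{occ}
\int_0^t f(e(s))\,\dd s=\int_0^\infty f(a)\,L^a_t\,\dd a
\qquad\text{for all $t\geq 0$ and all Borel $f\geq0$.}
\end{equation}
The \emph{local time measure} $\ell^a$ is the image under $p$ of the Stieltjes
measure $\dd_tL^a_t$. It is finite and carried by $\cT(a)$.

Set $g(0)=0$ and $g(r)=r\log\log 1/r$ for $0<r\leq 1/10$. This function is
continuous and increasing. For a subset $A$ of a metric space and
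$0<\veps\leq1/10$, let
\[
\cH_g^{(\veps)}(A)=\inf\sum_i g(\diam E_i),
\qquad
\cH_g(A)=\lim_{\veps\downarrow0}\uparrow\cH_g^{(\veps)}(A),
\]
where the infimum is over the finite or countable coverings of $A$ by sets $E_i$
of diameter at most $\veps$. One may require $E_i\subset A$, so both quantities
depend only on the isometry class of $A$. They are countably subadditive, and the
Hausdorff measure $\cH_g$ is a measure on Borel sets \cite{Rog}.

\begin{thm}[Duhalde \cite{Duh}]\label{main}
For $\N$-a.e.\ excursion, the following equality of Borel measures on $\cT$ holds
for all $a\in(0,\infty)$:
\[
\ell^a=\tfrac12\,\cH_g\big(\,\cdot\cap\cT(a)\big).
\]
\end{thm}

\begin{comm}[Earlier proofs]
The arguments of \cite{DLG06,Duh} estimate the upper density of $\ell^a$ and then
use comparison lemmas of Rogers--Taylor type \cite{RT}. Their hardest step is to
show that the points of low density form an $\cH_g$-null set. In \cite{Duh} this
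is done by counting the balls that are light at many successive scales, with the
help of a spinal decomposition. Fourth moment bounds then give control on a grid
of levels, and two interpolation lemmas, one for heavy balls and one for light
balls, fill the gaps of the grid.
\end{comm}

\begin{comm}[What is done differently]
We prove $\ell^a\leq\frac12\cH_g(\,\cdot\cap\cT(a))$ as measures, so the reverse
inequality is needed only for total masses. To get it we cover $\cT(a)$ by a rule
that does not involve $\ell^a$: a piece is either kept whole or split into smaller
pieces, whichever costs less. Jensen's inequality gives a closed inequality,
\eqref{rec} below, for the mean cost of this covering, and the constant is read
from it. This replaces the entire study of light balls. Moreover, every
functional that we estimate bounds the relevant quantity throughout one mesh of
the grid, so there is nothing to interpolate.
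\end{comm}

\begin{comm}[What is borrowed]
The use of a grid of levels, on which sums over subtrees are compared with the
total local time, is taken from \cite{Per88,Per89,Duh}. So is the plan of the proof
of Theorem \ref{lower}, which is to make the contribution of heavy balls summable
along a geometric sequence of radii. Minimising sums over the cut-sets of a tree
is a classical way to estimate the Hausdorff measure of a random set; see
Falconer \cite{Fal}. For exact Hausdorff measures of related branching sets, see
\cite{GMW,Liu,Wat,Duq}. None of the results of these papers is used in our proof.
\end{comm}

Section \ref{secgeom} is deterministic and constructs the covering. Section
\ref{secprel} lists the three classical properties of $\N$ on which we rely and
derives three estimates from them. Theorem \ref{main} is proved in Section
\ref{secproof}.

\section{Geometry of the level sets.}\label{secgeom}

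\subsection{Splitting a level set.}

Let $e$ be an excursion and let $b>0$. Denote by $(\alpha_j,\beta_j)$, $j\in\cJ_b$,
the connected components of $\{t:e(t)>b\}$, and by
$e^b_j(t)=e((\alpha_j+t)\wedge\beta_j)-b$ the corresponding excursions above $b$.
For a nonnegative measurable functional $F$ on excursions we set
\[
S_bF(e)=\sum_{j\in\cJ_b}F(e^b_j).
\]
This sum is empty when $h(e)\leq b$. For $a>b$ we also set
\[
\Gamma^{a,b}_j=p\big(\{t\in(\alpha_j,\beta_j):e(t)=a\}\big),\qquad j\in\cJ_b .
\]
These sets are compact, and their union is $\cT_e(a)$.

\begin{lem}\label{split}
Let $0<b<a$. Then:
\begin{itemize}
\item[(i)] $\diam\cT_e(a)\leq 2a$;
\item[(ii)] $\Gamma^{a,b}_j$ is isometric to $\cT_{e^b_j}(a-b)$;
\item[(iii)] if $i\neq j$, every point of $\Gamma^{a,b}_i$ is at distance at least
$2(a-b)$ from every point of $\Gamma^{a,b}_j$.
\end{itemize}
\end{lem}

\begin{proof}
If $s\leq t$ and $e(s)=e(t)=a$, then $d(s,t)=2(a-\min_{[s,t]}e)$, which gives (i).
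If $s$ and $t$ lie in the same interval $(\alpha_j,\beta_j)$, subtracting $b$ from
both $a$ and $e$ leaves this expression unchanged, which gives (ii). Otherwise
$\min_{[s,t]}e\leq b$, which gives (iii).
\end{proof}

\subsection{A covering for a window of levels.}

Fix numbers $0<\delta=t_0<t_1<\dots<t_n\leq 1/40$. Put
$\gamma_k=g(2(t_k+\delta))$ and $s_k=t_k-t_{k-1}$. We define measurable
functionals $C_0,\dots,C_n$ on excursions by
\begin{equation}\label{defC}
C_0=\gamma_0\un_{\{h\geq\delta\}},\qquad
C_k=\min\big(\gamma_k,\;S_{s_k}C_{k-1}\big),\quad 1\leq k\leq n .
\end{equation}

\begin{lem}\label{cover}
For every excursion $e$, every $k\in\{0,\dots,n\}$ and every
$a\in[t_k,t_k+\delta]$,
\[
\cH_g^{(4t_n)}\big(\cT_e(a)\big)\leq C_k(e).
\]
\end{lem}

\begin{proof}
By Lemma \ref{split}(i), covering $\cT_e(a)$ by itself shows that the left-hand
side is at most $\gamma_k$. This settles the case $k=0$, because $\cT_e(a)$ is
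empty when $h(e)<\delta$. Let $k\geq1$ and $b=s_k$, so that
$a-b\in[t_{k-1},t_{k-1}+\delta]$. Subadditivity, Lemma \ref{split}(ii) and
induction give
\[
\cH_g^{(4t_n)}\big(\cT_e(a)\big)
\leq\sum_{j\in\cJ_b}\cH_g^{(4t_n)}\big(\cT_{e^b_j}(a-b)\big)
\leq S_bC_{k-1}(e).\qedhere
\]
\end{proof}

\section{Preliminaries on the Brownian tree.}\label{secprel}

\subsection{Classical facts.}

We need the total local time as a functional of an arbitrary excursion, so we
define
\[
L^a(e)=\liminf_{k\to\infty}\,k\int_0^\infty\un_{\{a<e(t)\leq a+1/k\}}\,\dd t,
\qquad a>0 .
\]
It vanishes when $a\geq h(e)$. By \eqref{occ} and the continuity of local times,
for $\N$-a.e.\ $e$ we have $L^a=L^a_\zeta=\ell^a(\cT)$ for all $a>0$; in particular
$a\mapsto L^a$ is continuous and bounded. For the same excursions $e$, and for all
$0<b<a$ and $j\in\cJ_b$,
\begin{equation}\label{mass}
\ell^a(\Gamma^{a,b}_j)=L^a_{\beta_j}-L^a_{\alpha_j}=L^{a-b}(e^b_j).
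\end{equation}
The first equality uses Lemma \ref{split}(iii) and the second uses \eqref{occ}.
Thus $u\mapsto L^u(e^b_j)$ is also continuous on $(0,\infty)$.

For $b>0$, let $\N_b=\N(\,\cdot\mid h>b)=b\,\N(\,\cdot\cap\{h>b\})$. The following
statements hold under this probability measure.
\begin{itemize}
\item[(B1)] $L^b$ is exponentially distributed with mean $b$.
\item[(B2)] Given $L^b$, the point measure $\sum_{j\in\cJ_b}\delta_{e^b_j}$ is
Poisson with intensity $L^b\,\N$.
\item[(B3)] $(L^a)_{a\geq b}$ is a continuous martingale.
\end{itemize}
Statement (B2) is the branching property, and (B1) and (B3) are part of the
Ray--Knight theorem. See \cite[Chapters III and VI]{Blu},
\cite[Sections 1.3 and 1.4]{DLG02} and \cite[Theorem 4.2]{DLG05}.

\subsection{Estimates.}

The first lemma is the source of all uniformity in the level. We write
$\delta\bbN^*=\{\delta,2\delta,\dots\}$.

\begin{lem}\label{grid}
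Let $\delta_n\in(0,1)$ satisfy $\sum_n\delta_n<\infty$, let $\lambda_n>0$, and let
$F_n$ be nonnegative measurable functionals such that
\[
v_n:=\lambda_n^{-1}\,\N\big[\exp(\lambda_nF_n)-1\big]<\infty .
\]
Then $\N$-a.e., for all sufficiently large $n$,
\begin{equation}\label{gridbound}
S_bF_n\leq v_nL^b+3\lambda_n^{-1}\log(1/\delta_n)
\qquad\text{for all } b\in\delta_n\bbN^* .
\end{equation}
\end{lem}

\begin{proof}
Fix $n$ and $b\in\delta_n\bbN^*$. By (B2) and the exponential formula for Poisson
measures,
\[
\N_b\big[\exp\big(\lambda_n(S_bF_n-v_nL^b)\big)\big]=1 .
\]
By Markov's inequality, the bound in \eqref{gridbound} fails with
$\N_b$-probability at most $\delta_n^3$. It cannot fail when $h\leq b$, so it fails
on a set of $\N$-measure at most $\delta_n^3/b\leq\delta_n^2$. Hence, for each
integer $K$, it fails for some $b\in\delta_n\bbN^*\cap(0,K]$ on a set of
$\N$-measure at most $K\delta_n$. Apply the Borel--Cantelli lemma for each $K$,
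and then take $K\geq h(e)$.
\end{proof}

The second lemma bounds the local time in excess of a threshold, over a window
of levels.

\begin{lem}\label{excess}
Let $0<s<t$, $0<\lambda<1/t$ and $y>0$, and set
$M_{s,t}=\sup\{L^u:u\in[s,t]\cap\mathbb{Q}\}$. Then
\[
\N\big[\exp\big(\lambda(M_{s,t}-y)_+\big)-1\big]
\leq\frac{4\exp(-\lambda y)}{s\,(1-\lambda t)} .
\]
\end{lem}

\begin{proof}
Under $\N_s$, the variable $L^t$ is zero on $\{h\leq t\}$ and, by (B1), it is
exponential with mean $t$ conditionally on $\{h>t\}$. So
$\N_s[\exp(\lambda L^t)]\leq1/(1-\lambda t)$. By (B3),
$(\exp(\lambda L^u/2))_{u\in[s,t]}$ is a submartingale, and Doob's $L^2$ inequality
gives $\N_s[\exp(\lambda M_{s,t})]\leq4/(1-\lambda t)$. It remains to note that the
integrand in the statement is at most
$\exp(\lambda(M_{s,t}-y))\un_{\{h>s\}}$ and to use \eqref{height}.
\end{proof}

The third lemma, which bounds the mean cost of the covering, is the main point of
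the paper.

\begin{lem}\label{cost}
Let $q\geq2$ and $c>c_q:=2(q+1)/(q-1)$. For $n$ such that $q^{-n}\leq1/40$, let
$C^{(n)}$ be the functional $C_n$ of \eqref{defC} for the choice
\[
\delta=q^{-2n},\qquad t_k=q^k\delta,\quad 0\leq k\leq n .
\]
Then $\N[C^{(n)}]\leq c$ for all sufficiently large $n$.
\end{lem}

\begin{proof}
Fix $n$, and write $m_k=\N[C_k]$ and $R=\log(1/\delta)=2n\log q$. By
\eqref{height}, $m_0=g(4\delta)/\delta\leq4\log R$. Let $1\leq k\leq n$ and $b=s_k$.
The functional $C_k$ vanishes on $\{h\leq b\}$, and (B2) gives
$\N_b[S_bC_{k-1}\mid L^b]=m_{k-1}L^b$. Since $x\mapsto\min(\gamma_k,x)$ is concave,
\[
m_k\leq b^{-1}\,\N_b\big[\min(\gamma_k,\,m_{k-1}L^b)\big].
\]
By (B1), this shows first that $m_k\leq m_{k-1}$.

Suppose that $m_n>c$, so that $m_k>c$ for every $k\leq n$. An exponential
variable $X$ with mean $\mu$ satisfies
$\mathbf{E}[\min(\gamma,X)]=\mu(1-\exp(-\gamma/\mu))$. The last display therefore
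reads
\begin{equation}\label{rec}
m_k\leq m_{k-1}\Big(1-\exp\Big(-\frac{\gamma_k}{s_k\,m_{k-1}}\Big)\Big).
\end{equation}
Since $\delta\leq t_{k-1}$ and $2(t_k+\delta)\geq\delta$, we have
\[
\frac{\gamma_k}{s_k}\leq 2\,\frac{t_k+t_{k-1}}{t_k-t_{k-1}}\,\log\log\frac1\delta
=c_q\log R .
\]
Hence $m_k\leq m_{k-1}(1-R^{-c_q/c})$ for $1\leq k\leq n$, and
\[
c<m_n\leq4(\log R)\exp\big(-nR^{-c_q/c}\big).
\]
As $R=2n\log q$ and $c_q/c<1$, the right-hand side tends to $0$ when
$n\to\infty$. So $m_n>c$ is possible for only finitely many $n$.
\end{proof}

\section{Proof of Theorem \ref{main}.}\label{secproof}

We deduce Theorem \ref{main} from two inequalities.

\begin{thm}\label{lower}
$\N$-a.e., for all $a>0$ and all Borel sets $A\subset\cT$, we have
$\ell^a(A)\leq\frac12\cH_g(A\cap\cT(a))$.
\end{thm}

\begin{thm}\label{upper}
$\N$-a.e., for all $a>0$, we have $\cH_g(\cT(a))\leq2\,\ell^a(\cT)$.
\end{thm}

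\subsection{Proof of Theorem \ref{lower}.}

Fix $\kappa>1/2$, and choose $\theta\in(0,1)$ such that
$\beta:=2\kappa\theta^3>1$. Put $r_n=\theta^n$ and, for $n$ large enough that
$2r_n\leq1/10$,
\[
\delta_n=r_{n-1}-r_n,\qquad
\lambda_n=\theta/r_{n-1},\qquad
y_n=\kappa\,g(2r_{n+1}),\qquad
F_n=(M_{r_n,r_{n-1}}-y_n)_+ .
\]
Then $\lambda_nr_n=\theta^2$ and $\lambda_ny_n=\beta\log n+O(1)$. With $v_n$ as in
Lemma \ref{grid}, Lemma \ref{excess} gives
\[
v_n\leq\frac{4\exp(-\lambda_ny_n)}{\theta^2(1-\theta)}=O(n^{-\beta}).
\]
Also $\lambda_n^{-1}\log(1/\delta_n)=O(n\theta^n)$. Both sequences are summable and
$\sup_bL^b<\infty$, so Lemma \ref{grid} shows that $\N$-a.e.
\begin{equation}\label{eta}
\lim_{m\to\infty}\sum_{n\geq m}\eta_n=0,
\qquad\text{where}\quad
\eta_n=\sup_{b\in\delta_n\bbN^*}S_bF_n .
\end{equation}

The rest of the argument is deterministic. Fix an excursion for which
\eqref{mass} and \eqref{eta} hold, a level $a>0$, a Borel set $A$, and an integer
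$m$ so large that $r_{m-1}<a$ and $2r_m\leq1/10$. For each $n\geq m$ there is
$b_n\in\delta_n\bbN^*$ such that $r_n<a-b_n\leq r_{n-1}$. Call the sets
$\Gamma^{a,b_n}_j$ the \emph{$n$-cells}. By Lemma \ref{split}(iii), a nonempty
subset of $\cT(a)$ of diameter at most $2r_n$ lies in a single $n$-cell. By
\eqref{mass}, $\ell^a(\Gamma^{a,b_n}_j)\leq y_n+F_n(e^{b_n}_j)$. Summing over
distinct cells, we obtain:
\begin{equation}\label{cells}
\text{a union of at most $k$ $n$-cells has $\ell^a$-measure at most }ky_n+\eta_n .
\end{equation}

Let $E_1,E_2,\dots$ be a finite or countable covering of $A\cap\cT(a)$ by nonempty
subsets of $\cT(a)$ of diameter at most $2r_m$. For each $i$ we can choose
$n_i\geq m$ such that
\[
\diam E_i\leq2r_{n_i}
\qquad\text{and}\qquad
y_{n_i}\leq\kappa\,g(\diam E_i)+2^{-i}/m .
\]
Indeed, if $\diam E_i>0$, take the integer for which
$2r_{n_i+1}<\diam E_i\leq2r_{n_i}$; if $E_i$ is a single point, take $n_i$ large.
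Each $E_i$ lies in one $n_i$-cell. Grouping the indices $i$ according to the value
of $n_i$ and using \eqref{cells}, we get
\[
\ell^a(A)\leq\sum_iy_{n_i}+\sum_{n\geq m}\eta_n
\leq\kappa\sum_ig(\diam E_i)+\frac1m+\sum_{n\geq m}\eta_n .
\]
Take the infimum over coverings and let $m\to\infty$. By \eqref{eta},
$\ell^a(A)\leq\kappa\,\cH_g(A\cap\cT(a))$. The excluded null set depends on neither
$a$ nor $A$, so it suffices to let $\kappa$ decrease to $1/2$ along a sequence.
\qed

\subsection{Proof of Theorem \ref{upper}.}

Fix $q\geq2$ and $c>c_q$. We apply Lemma \ref{grid} with
\[
\delta_n=q^{-2n},\qquad\lambda_n=q^{n/2},\qquad F_n=C^{(n)} .
\]
By \eqref{defC}, $\lambda_nF_n\leq\veps_n:=q^{n/2}g(4q^{-n})$, and $\veps_n\to0$.
The inequality $\exp(x)-1\leq x\exp(x)$ gives
$v_n\leq\exp(\veps_n)\,\N[C^{(n)}]$, so $\limsup_nv_n\leq c$ by Lemma \ref{cost}.
Moreover $\lambda_n^{-1}\log(1/\delta_n)\to0$.

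Fix an excursion for which $b\mapsto L^b$ is continuous and \eqref{gridbound}
holds for all large $n$. Let $a>0$. For $n$ large, choose $b_n\in\delta_n\bbN^*$
with $a-b_n\in[q^{-n},q^{-n}+\delta_n]$. We use successively Lemma
\ref{split}(ii), Lemma \ref{cover} with $k=n$ (here $t_n=q^{-n}$), and
\eqref{gridbound}:
\[
\cH_g^{(4q^{-n})}\big(\cT(a)\big)
\leq\sum_{j\in\cJ_{b_n}}\cH_g^{(4q^{-n})}\big(\cT_{e^{b_n}_j}(a-b_n)\big)
\leq S_{b_n}C^{(n)}
\leq v_nL^{b_n}+o(1).
\]
Since $b_n\to a$, letting $n\to\infty$ yields $\cH_g(\cT(a))\leq c\,L^a$. Again the
excluded null set does not depend on $a$. As $c_q\to2$ when $q\to\infty$, we may
let $c$ decrease to $2$ along a sequence. \qed

\subsection{Proof of Theorem \ref{main}.}

Fix an excursion satisfying the conclusions of Theorems \ref{lower} and
\ref{upper}. Let $a>0$ and $\mu=\frac12\cH_g(\,\cdot\cap\cT(a))$. Then
$\ell^a\leq\mu$ as Borel measures, and $\mu(\cT)\leq\ell^a(\cT)<\infty$. For every
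Borel set $A$ it follows that
\[
\ell^a(A)\leq\mu(A)=\mu(\cT)-\mu(\cT\setminus A)
\leq\ell^a(\cT)-\ell^a(\cT\setminus A)=\ell^a(A).
\]
Hence $\ell^a=\mu$. \qed

\end{document}
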